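\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Exponential Sums Suffice to Count Progressions over $\mathbb{F}_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a fixed prime and $(z_1,\dots,z_k)$ a random tuple of vectors in $\F_p^n$ whose nontrivial Fourier coefficients are at most $p^{-cn}$. We prove that every dense subset of $\F_p^n$ contains the expected proportion of the configurations $(x,x+z_1,\dots,x+z_k)$. Nothing else is assumed about the shifts. In fixed characteristic, asymptotic counts of this kind therefore need no PET induction or other Gowers norm estimate. The corresponding statement for cyclic groups is false. As an application, we count progressions of any length in $\F_q$, $q=p^n$, whose shifts are rational functions on a curve, with genus and degrees as large as $q^{1/2-c}$.
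\end{abstract}

\section{Introduction}
To count pairs $(x,x+z)$ in a dense subset of a finite abelian group, with $z$ drawn from a given distribution, one only has to bound the Fourier coefficients of that distribution. Longer configurations have required more. From the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{BL} onward, the usual first step has been PET induction, a differencing procedure that controls the count by a Gowers norm. It terminates because the shifts are polynomials of bounded degree.

\subsection{Polynomial and Rational Progressions}
Bourgain and Chang \cite{BC} counted $(x,x+y,x+y^2)$ and $(x,x+y,x+1/y)$ in subsets of prime fields, and asked about other polynomials and rational functions. Peluse \cite{P} introduced \emph{degree lowering} and used it to count progressions with any number of linearly independent polynomial shifts in large characteristic. Ackelsberg and Bergelson \cite{AB} proved the analogue in fixed characteristic.

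Differencing does not simplify a rational function. Hong and Lim \cite{HL} handled three-term rational progressions by algebraic geometry, and Lim \cite{Lim} handled corners. Hong \cite{H} treated some special longer progressions, and pointed out that the general techniques stop at three terms.

\subsection{The Role of Exponential Sums}
Following Frantzikinakis \cite{F}, Ackelsberg and Bergelson \cite[Section 2]{AB} state degree lowering as a criterion for arbitrary shifts in a finite abelian group. It has two hypotheses. One is that the count is controlled by some Gowers norm. The other is that the \emph{bias}
\[
\operatorname{bias}(z)=\max|\E_z\,\xi_1(z_1)\cdots\xi_k(z_k)|
\]
is small, the maximum being over characters $\xi_i$ that are not all trivial. The second hypothesis is clearly necessary. In algebraic examples Weil's bound supplies it with a power saving, so the whole difficulty lies in the first.

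\begin{question}
Does a power-saving bound on the bias, by itself, imply the expected count?
\end{question}

In cyclic groups it does not, because of a finite version of Ledrappier's example \cite{Led}. In the multiplicative group $\F_q^\times$ take $(z_1,z_2)=(y,1-y)$ with $y\ne0,1$. The Fourier coefficients are normalized Jacobi sums, so the bias is $O(q^{-1/2})$. A nontrivial additive character $\psi$ has mean $O(1/q)$ on $\F_q^\times$, and yet $\psi(-x)\psi(xz_1)\psi(xz_2)=1$ identically. A positive answer must therefore use the structure of the group.

\subsection{Main New Results}
We answer the question for vector spaces over a fixed finite field.

\begin{theorem}\label{main}
Fix a prime $p$, an integer $k\ge1$ and $c>0$. Let $z=(z_1,\dots,z_k)$ be a random element of $(\F_p^n)^k$ with $\operatorname{bias}(z)\le p^{-cn}$. Then for all $1$-bounded $f_0,\dots,f_k\colon\F_p^n\to\mathbb C$,
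\[
\E_{x,z}\,f_0(x)f_1(x+z_1)\cdots f_k(x+z_k)=\prod_{i=0}^k\E f_i+o_{n\to\infty}(1),
\]
where the rate of decay depends only on $p,k,c$.
\end{theorem}

As far as we know this is new even for $k=2$. The distribution of $z$ can be very sparse. For instance, for any $\gamma>0$ the small-bias sets of \cite{AGHP} give examples with $p=2$ supported on $O(2^{\gamma n})$ points. In the algebraic setting we obtain the following.

\begin{corollary}\label{curves}
Fix $p,k,c$ as above and let $q=p^n$. Let $P_1,\dots,P_k$ be rational functions on a smooth projective geometrically irreducible curve $\mathcal C$ of genus $g$ over $\F_q$, with $g+\sum_i\deg P_i\le q^{1/2-c}$. Suppose that no nontrivial $\F_q$-linear combination of the $P_i$ equals $R^p-R$ with $R\in\overline{\F}_q(\mathcal C)$. Then for $A_0,\dots,A_k\subseteq\F_q$,
\[
\#\{(x,y)\in A_0\times\mathcal C(\F_q): x+P_i(y)\in A_i\text{ for }1\le i\le k\}=q^{1-k}\prod_{i=0}^k|A_i|+o(q^2).
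\]
\end{corollary}
\begin{proof}
The curve has $(1+o(1))q$ rational points that are not poles. If $P$ is not of the form $R^p-R$ and $\psi$ is a nontrivial additive character, then $|\sum_y\psi(P(y))|\le(2g+2\deg P)\sqrt q$ by \cite{Bo}. So $(P_i(y))_i$ has bias $O(q^{-c})$, and Theorem \ref{main} applies.
\end{proof}

The corollary covers the shifts $y^{d_1},\dots,y^{d_k}$ for distinct exponents $d_i\le q^{1/2-c}$ prime to $p$. It also covers $1/(y-a_1),\dots,1/(y-a_k)$ for distinct $a_i$.

\subsection{Further Work}
The power saving is used only in Lemma \ref{circuit}. We do not know whether $\operatorname{bias}(z)=o(1)$ is enough. Our method says nothing about prime fields of growing order.

\subsection{Bounds}
The proof uses an ultraproduct and gives no explicit rate. In the cases covered by \cite{AB}, the error term there is a power of $q$, which we do not recover.

\section{Notation}
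We use the following conventions.
\begin{itemize}
\item $[k]=\{1,\dots,k\}$. The indices $i,j$ run over $\{0,\dots,k\}$ unless restricted.
\item $e_p(a)=e^{2\pi ia/p}$, $T^sf(x)=f(x+s)$ and $\Delta_sf=T^sf\cdot\bar f$. The Gowers norms are given by $\|f\|_{U^d}^{2^d}=\E_{x}\E_{\mathbf s}\Delta_{\mathbf s}f(x)$, where $\Delta_{\mathbf s}=\Delta_{s_1}\cdots\Delta_{s_d}$. Unmarked norms of functions are $L^2$ norms.
\item A \emph{polynomial phase} of degree at most $d$ is a unimodular function $f$ with $\Delta_{s_1}\cdots\Delta_{s_{d+1}}f=1$ identically.
\item $G$ is an ultraproduct of groups $\F_p^n$. Parameter spaces are ultraproducts of finite probability spaces. All carry Loeb measure, for which Fubini's theorem holds; see \cite{ES}.
\item A \emph{function} on such a space is a bounded internal function, identified with its standard part. Every bounded measurable function agrees almost everywhere with one. Characters, polynomial phases, bilinear forms and subgroups of $G$ are internal.
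\item $\cZ$ is the $\sigma$-algebra generated by the characters. A function $f$ is \emph{uniform} if $\E(f|\cZ)=0$, or equivalently $\|f\|_{U^2}=0$.
\item $F(x,y)$ is \emph{box-null} if it is orthogonal to all products $a(x)\theta(y)$. Equivalently, $\langle F(\cdot,y),F(\cdot,y')\rangle=0$ for almost every $(y,y')$. Every function of $(x,y)$ is the sum of a box-null function and a function measurable for a product of two countably generated $\sigma$-algebras.
\end{itemize}
We need the inverse theorem for the Gowers norms.

\begin{theorem}[Tao--Ziegler \cite{TZ}]\label{tz}
If a function on $G$ is orthogonal to every polynomial phase, then all its Gowers norms vanish.
\end{theorem}

\section{An Overview of the Proof}
\subsection{Exact Obstructions}
The example in $\F_q^\times$ is an identity $\prod_jg_j(x+z_j)=1$ between unimodular functions, where $z_0=0$. Solutions of such an identity form a translation-invariant group. Over $\F_p^n$ this group is a $p$-group modulo constants, so translations act nilpotently on it. We can then lower the degree of a solution to two, however large it was initially, and small bias excludes degree two. In Section \ref{end} we extend this to approximate solutions that come as a \emph{square}, meaning a symmetric array $(g_{ij})$ each of whose rows is an approximate solution.

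\subsection{From a Correlation to an Identity}
It remains to turn a weak correlation into such a square. In Section \ref{red} we pass to a minimal counterexample. We then study the array of points $x+z_i+z_j'$, where $z'$ is an independent copy of $z$. An entropy argument (Section \ref{sq}) shows that the corner $i=j=0$ is not independent of the points with $i,j\ge1$. Conditional expectations along rows commute with those along columns (Section \ref{id}). This lets us diagonalize them and find a square whose rows have a common normalized correlation $\lambda>0$ (Section \ref{diag}). A second identity, which rests on the inverse theorem in the appendix, forces $\lambda=1$.

Several ideas come from earlier work. The closest precedent for Sections \ref{sq}--\ref{diag} is OpenAI's solution of Rokhlin's problem \cite{O}. That paper uses zero entropy, square arrays, saturation in the sense of Austin \cite{Au}, and active spaces, and it extracts unimodular functions from identities between row and column operators. Its functions live on an abstract extension. Ours must live on the finite group, because the last step takes unboundedly many derivatives. The induction in Section \ref{red} follows Peluse \cite{P}, and Lemma \ref{box} is a form of her dual-difference interchange. Replacing a function by a dual function is the \emph{stashing} of Manners \cite{Ma}. Leng \cite{Len} also rules out noncommutative quadratic obstructions during degree lowering. Proposition \ref{rigid} is a self-correction argument in the style of \cite{BLR}. None of the results of these papers is assumed.

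\section{From a Counterexample to a Circuit}\label{red}
A \emph{pattern} is an internal map $z\mapsto(z_0,\dots,z_k)$ from a parameter space $S$ to $G^{k+1}$. It is \emph{independent} if
\begin{equation}\label{factor}
\E_{x,z}\prod_if_i(x+z_i)=\prod_i\E f_i
\end{equation}
for all functions $f_i$, and \emph{unbiased} if this holds for characters. Translating $x$, we always take $z_0=0$. A \emph{circuit} is an unbiased pattern that is not independent, but becomes independent when any term is deleted. By Parseval's identity, a circuit has $k\ge2$.

\begin{lemma}\label{circuit}
If Theorem \ref{main} fails, there is a circuit in which $z_1$ is uniformly distributed on $G$.
\end{lemma}
\begin{proof}
Take an ultraproduct of counterexamples and pass to a minimal subpattern that is not independent. This is a circuit with bias at most $|G|^{-c}$. By minimality, the left side of \eqref{factor} is nonzero for some $f_i$ of mean zero. For $\mathbf g=(g_2,\dots,g_k)$ put $A_{\mathbf g}f=\E_zT^{z_1}f\prod_{i\ge2}T^{z_i}g_i$.

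Fix $m\ge1/c$. Translate $2m$ independent copies of the circuit so that copies $l$ and $l+1$ share their term $1$ for odd $l$ and their term $0$ for even $l$. Delete the shared terms. The averages of the resulting pattern are the numbers
\[
\langle A_{\mathbf g_1}A_{\mathbf g_2}^*\cdots A_{\mathbf g_{2m-1}}A_{\mathbf g_{2m}}^*f,f'\rangle .
\]
With every $\mathbf g_l=(f_2,\dots,f_k)$ and $f=f'=\bar f_0$ this is positive, so the new pattern is not independent.

The functions $A_{\mathbf g}1$ and $\overline{A_{\mathbf g}^*1}$ equal the constant $\prod\E g_i$. If some $g_i$ is constant, then $A_{\mathbf g}f=\E f\prod\E g_i$. Hence the average factors as soon as one function is constant. It also factors for characters, since the original pattern is unbiased. So the new pattern is a circuit.

The difference of its two end terms has nontrivial Fourier coefficients at most $|G|^{-2}$, and hence has density $1+O(|G|^{-1})$. Reweight $S$ to make this difference exactly uniform, and label these terms $0$ and $1$.
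\end{proof}

We fix such a circuit and work toward a contradiction. The letters $z,z'$ denote independent elements of $S$.

\begin{lemma}\label{phase}
Suppose one of $f_0,\dots,f_k$ is a polynomial phase. Then \eqref{factor} holds. If also one of them is uniform, then $\E_x\prod_if_i(x+z_i)=0$ for almost every $z$.
\end{lemma}
\begin{proof}
For a phase of degree zero, \eqref{factor} holds because the pattern is a circuit. By induction on the degree, we may apply \eqref{factor} to the functions $\Delta_sf_i$. This gives
\[
\E_z\Big|\E_x\prod_if_i(x+z_i)\Big|^2=\E_s\prod_i\E\Delta_sf_i,
\]
which vanishes if some $f_i$ is uniform. We may therefore replace each $f_i$ in \eqref{factor} by $\E(f_i|\cZ)$, and then \eqref{factor} holds because the pattern is unbiased.
\end{proof}

\begin{lemma}\label{box}
Let $y$ be a parameter independent of $z$, and fix an index $a$. If one of the functions $F_i(x,y)$, $i\ne a$, is box-null, then for every function $\Psi$,
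\[
\E_{x,z,y}\Psi(x,z)\prod_{i\ne a}F_i(x+z_i,y)=0 .
\]
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz in $(x,z)$ and use the independence of the terms $i\neq a$. The squared modulus is at most $\|\Psi\|^2\,\E_{y,y'}\prod_{i\ne a}\langle F_i(\cdot,y),F_i(\cdot,y')\rangle=0$.
\end{proof}

Call a function on $G\times S$ \emph{structured} if it has the form
\[
a(x)\,b(x+z_1)\,\theta(z)\,e_p(B(x,z_1))
\]
with $B$ bilinear. For $\mathbf z=(z^1,\dots,z^{2m})\in S^{2m}$ put $x_0=x$, $x_l=x_{l-1}+z_1^{2l-1}-z_1^{2l}$, and
\[
\Pi_mF(x,\mathbf z)=\prod_{l=1}^mF(x_{l-1},z^{2l-1})\overline{F(x_l,z^{2l})}.
\]
A \emph{closed walk} is a random $\mathbf z$ conditioned on $x_m=x$. The next theorem is proved in the appendix.

\begin{theorem}\label{inverse}
If $F$ is orthogonal to all structured functions, then $\E_x\Pi_2F(x,\mathbf z)=0$ for almost every closed walk $\mathbf z\in S^4$.
\end{theorem}

\begin{lemma}\label{struct}
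Let $j\ne l$. If $F_j$ is structured and $F_l$ is orthogonal to all structured functions, then $\E_{x,z,z'}\theta'(z')\prod_iF_i(x+z_i',z)=0$ for every $\theta'$.
\end{lemma}
\begin{proof}
Let $B$ be the form in $F_j$. We have
\[
B(x+z_j',z_1)=B(x+z_l',z_1)+B(z_j'-z_l',x+z_1)-B(z_j'-z_l',x).
\]
Absorb the first phase and the factor $\theta(z)$ into $F_l$, which stays orthogonal to structured functions. The average becomes
\[
\E_{x,z,z'}\alpha(x,z')\beta(x+z_1,z')\prod_{i\ne j}F_i(x+z_i',z).
\]
The pair $(x,x+z_1)$ is uniform on $G^2$. Two applications of Cauchy--Schwarz bound the fourth power of the modulus by a constant times
\[
\E_{\mathbf z}\E_{x,z'}\prod_{i\ne j}\Pi_2F_i(x+z_i',\mathbf z)=\E_{\mathbf z}\prod_{i\ne j}\E_x\Pi_2F_i(x,\mathbf z),
\]
where $\mathbf z$ is a closed walk. This is zero by Theorem \ref{inverse}.
\end{proof}

Call $B$ \emph{skew} if the form $\Omega(x,y)=B(x,y)-B(y,x)$ has infinite rank.

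\begin{lemma}\label{skew}
If $B$ is skew, then for all functions $\Psi,F_1,\dots,F_k$,
\[
\E_{x,z,z'}\,e_p(B(x,z_1)-B(x,z_1'))\,\Psi(x+z_1,z')\prod_{j\ge1}F_j(x+z_j',z)=0 .
\]
\end{lemma}
\begin{proof}
We have $B(x,z_1)-B(x,z_1')=\Omega(x,z_1)-B(x+z_1,z_1')+B(z_1,x+z_1')$. Absorb the last two phases into $\Psi$ and $F_1$, and replace $x$ by $x-z_1$. After renaming the functions, the average is
\[
\E_{x,z,z'}\Psi(x,z')\,\xi_z(x)\prod_{j\ge1}F_j(x+z_j',z),\qquad \xi_z=e_p(\Omega(\cdot,z_1)).
\]
Apply Cauchy--Schwarz in $(x,z')$, introducing a second copy $\tilde z$ of $z$. By Lemma \ref{phase}, the resulting average over $(x,z')$ vanishes unless $\xi_z=\xi_{\tilde z}$. That event has probability zero.
\end{proof}

\section{Constructing a Square}\label{sq}
\begin{proposition}\label{square}
There are a countable family $\mathcal G$ of functions on $G$ and a set $S_2\subseteq S$ of positive measure with the following property. For every sequence of sets $S^{(l)}\subseteq S_2$ of positive measure, there are $g_{ij}\in\mathcal G$ and a uniform $W\in\mathcal G$ such that
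\begin{equation}\label{moment}
\E_{z,z'\in S^{(l)}}\E_x\,W(x)\prod_{i,j\ge1}g_{ij}(x+z_i+z_j')
\end{equation}
does not tend to zero as $l\to\infty$.
\end{proposition}
\begin{proof}
\emph{A dual function.} The pattern is unbiased but not independent. So there are real $1$-bounded $g_1,\dots,g_k$, one of them uniform, such that $\Phi_z=\prod_{j\ge1}T^{z_j}g_j$ satisfies $\E_z\Phi_z\ne0$. Write $\Phi_z=w_z+r_z$, with $r$ box-null and $z\mapsto w_z$ a measurable map into a separable subspace of $L^2(G)$. Choose $\delta>0$ such that $\|w_z\|\ge2\delta$ with positive probability.

We will take $\beta,\epsilon>0$ small in terms of $\delta$ and $k$, and then $m$ large. Choose $S_0$ of positive measure on which $\|w_z\|\ge2\delta$ and $w_z$ varies by at most $\epsilon$. Put $w=\E_{z\in S_0}\Phi_z$. Then $\|w\|\ge\delta$, and $\|w-w_z\|\le\epsilon$ on $S_0$. By Lemma \ref{phase} and Theorem \ref{tz}, all Gowers norms of $w$ vanish.

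Put $\eta=\delta^2/k$, and let $f_1,\dots,f_k\colon G\to[-1,1]$ maximize the internal quantity
\[
\E_{z\in S_0}\E_x\,w(x)\prod_{i\ge1}f_i(x+z_i)-\frac\eta2\sum_{i\ge1}\|f_i\|^2 .
\]
The choice $f_i=g_i$ shows that the maximum is at least $\delta^2/2$. Hence $\E_xw(x)\prod f_i(x+z_i)\ge\delta^2/4$ for $z$ in a set $S_1\subseteq S_0$ of positive measure. Writing $\tau$ for truncation to $[-1,1]$, maximality also gives
\[
f_i=\tau(\eta^{-1}\mathcal D_iw),\qquad\text{where }\ \mathcal D_iv=\E_{y\in S_0}T^{-y_i}\Big(v\prod_{j\in[k]\setminus\{i\}}T^{y_j}f_j\Big).
\]
The operator $\mathcal D_i$ is a contraction on $L^2(G)$. It is Hilbert--Schmidt by Bessel's inequality, since $v\otimes f\mapsto v(x)f(x+y_i)$ is an isometry into $L^2(G\times S)$. Thus $\mathcal D_ir_{z'}=0$ almost surely, and
\begin{equation}\label{close}
\|\mathcal D_i\Phi_{z'}-\mathcal D_iw\|\le\epsilon\quad\text{for almost every }z'\in S_0.
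\end{equation}

\emph{A cube.} Choose $y^1,\dots,y^m\in S_0$ independently. Put $y_c=\sum_ly^l_{c_l}$ for $c\in\{0,\dots,k\}^m$, and let $Q=[k]^m$. Almost surely, all Gowers norms of
\[
W_I=\prod_{c\in I}T^{y_c}w\qquad(\emptyset\ne I\subseteq Q)
\]
vanish. This follows by induction on $m$, because for $1$-bounded $v_1,\dots,v_k$,
\[
\E_{y\in S}\Big\|\prod_{j\ge1}T^{y_j}v_j\Big\|_{U^d}^{2^d}=\E_{\mathbf s}\prod_{j\ge1}\E\Delta_{\mathbf s}v_j\le\min_j\|v_j\|_{U^{d+1}}^{2^d}.
\]

Let $c[l\to j]$ be $c$ with its $l$th entry changed to $j$. For $D\subseteq Q$, $c\in Q$ and $i\in[k]$, let $J(c,i)$ be the set of $l$ such that $c_l=i$ and $c[l\to j]\in D$ for all $j\in[k]\setminus\{i\}$. If $D$ is random with density $\beta$ and $c$ is uniform, then $|J(c,i)|$ is binomial with mean $m\beta^{k-1}/k$. So for large $m$ we can fix $D$ with $|D|\le2\beta|Q|$ such that, for each $i$, we have $|J(c,i)|\ge\epsilon^{-2}$ outside a proportion $\epsilon$ of the $c$. Taking an empty average to be zero, define
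\[
\tilde f_{i,c}=\tau\Big(\eta^{-1}\E_{l\in J(c,i)}\,T^{y_{c[l\to0]}}\Phi_{z'}\prod_{j\in[k]\setminus\{i\}}T^{y_{c[l\to j]}}f_j\Big).
\]
Given $z'$ and the point $x+y_c$, the terms of this average at $x$ are independent, with mean $\mathcal D_i\Phi_{z'}(x+y_c)$. By \eqref{close},
\[
\sum_{i\ge1}\E_{c\in Q}\|\tilde f_{i,c}-T^{y_c}f_i\|_{L^1}=O_{k,\delta}(\epsilon)
\]
on average over the $y^l$ and $z'\in S_1$. Fix the $y^l$ so that every $W_I$ is uniform and this bound holds for all $z'$ in a set $S_2\subseteq S_1$ of positive measure. Let $\mathcal G$ consist of the $W_I$ and all monomials in the $T^{y_c}g_j$.

\emph{Entropy.} Take $x\in G$ and $z,z'\in S^{(l)}$ at random. Put $\omega_c=w(x+y_c)$ for $c\in Q$. Let $Z$ be the list of all values $g_j(x+z_i+z_j'+y_c)$ with $i,j\in[k]$ and $c\in\{0,\dots,k\}^m$. For small $\epsilon$,
\[
\E\,\E_{c\in Q}\,\omega_c\prod_{i\ge1}\tilde f_{i,c}(x+z_i)\ge\delta^2/6 .
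\]
The products depend only on $Z$ and the $k^2|D|$ numbers $f_j(x+z_i+y_c)$ with $c\in D$. They are $O_{k,\delta}(1)$-Lipschitz in these numbers for the supremum norm. Rounding the numbers, we obtain $\exp(O_{k,\delta}(\beta|Q|))$ continuous maps $Z\mapsto\Psi^a(Z)\in[-1,1]^Q$, independent of $l$, with
\begin{equation}\label{max}
\E\max_a\E_{c\in Q}\,\omega_c\Psi_c^a(Z)\ge\delta^2/8 .
\end{equation}
The same holds for any weak limit of the laws of $(\omega,Z)$ as $l\to\infty$.

Suppose all the averages \eqref{moment} tend to zero. In the limit law, each $\prod_{c\in I}\omega_c$ with $I\ne\emptyset$ is then orthogonal to every continuous function of $Z$. So for real $s$,
\[
\E\exp\Big(s\sum_c\omega_c\Psi^a_c\Big)\le\E\prod_c(\cosh s+\omega_c\Psi_c^a\sinh s)=(\cosh s)^{|Q|}\le e^{s^2|Q|/2}.
\]
The subgaussian maximal inequality bounds the left side of \eqref{max} by $O_{k,\delta}(\sqrt\beta)$. This is a contradiction for small $\beta$.
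\end{proof}

\section{Identities Between Rows and Columns}\label{id}
\subsection{A Saturated Factor}
We will choose a $\sigma$-algebra $\cA$ on $G$ generated by a measurable map $\pi\colon G\to X=\{0,1\}^{\mathbb N}$, a countable group $\Xi$ of characters, and a countable group $\cB$ of bilinear forms. Let $\kappa\colon G\to K=\widehat\Xi$ be the evaluation homomorphism, which carries Loeb measure to Haar measure. For $g_l\in L^\infty(\cA)$ and $B\in\cB$ put
\begin{equation}\label{ops}
M_z^j(g)=\E\Big(\prod_{l\ne j}T^{z_l-z_j}g_l\,\Big|\,\cA\Big),\qquad
R_z^B(g)=\E\Big(e_p(B(\cdot,z_1))\prod_{l\ge1}T^{z_l}g_l\,\Big|\,\cA\Big).
\end{equation}
Let $\cY$ be the $\sigma$-algebra on $G\times S$ generated by $\pi(x)$, $\pi(x+z_1)$ and $z$. Let $\cY^+$ be generated by $\cY$ and the $B(x,z_1)$ with $B\in\cB$. We require the following for all $g,g_l\in L^\infty(\cA)$.
\begin{itemize}
\item[(a)] The members of $\mathcal G$ and $\Xi$ are $\cA$-measurable, and $\E(g|\cZ)=\E(g|\kappa)$.
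\item[(b)] Each product in \eqref{ops} differs from its conditional expectation by a box-null function of $(x,z)$.
\item[(c)] If $U=\prod_{i\ge2}g_i(x+z_i)$, then $U-\E(U|\cY^+)$ is orthogonal to all structured functions.
\item[(d)] If $B\in\cB$ is not skew, then $B(x,z_1)$ is $\cY$-measurable.
\end{itemize}
Each instance of these conditions can be met by adjoining countably many objects, and then it persists. For (d), write $B$ as a form of finite rank plus a symmetric form $B'$. Symmetric circle-valued $2$-cocycles are coboundaries, so $e_p(B'(x,y))=b(x+y)\overline{b(x)b(y)}$ for some $b$. Countably many rounds of adjoining, followed by bounded approximation, give (a)--(d).

Let $\mu_t$ be the law of $\pi(x)$ given $\kappa(x)=t$. Let $\sigma_{t,z}$ be the law of $(\pi(x+z_j))_j$ given $\kappa(x)=t$. Its marginals are the $\mu_{t+\kappa(z_j)}$. By (a) and Lemma \ref{phase}, \emph{any $k$ of its $k+1$ coordinates are independent}, for almost every $(t,z)$.

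The maps \eqref{ops} therefore disintegrate into contractions $M^j_{t,z}$ and $R^B_{t,z}$ on tensor products of the $L^2$ spaces of the marginals. Here $M^j_{t,z}$ is conditional expectation onto coordinate $j$ under $\sigma_{t,z}$. We need two more contractions on $\bigotimes_{i\ge2}L^2(\mu_{t+\kappa(z_i)})$. Let $N_{t,z}$ be conditional expectation onto the coordinates $0$ and $1$. Let $C_{t,z}$ be the compression of $\E(\cdot|\cY^+)$ to this space. The compression of $\E(\cdot|\cY)$ is $N_{t,z}^*N_{t,z}\le C_{t,z}$.

\subsection{The Identities}
Given $(t,z,z')$, let $X_{ij}=(X,\mu_{t+\kappa(z_i+z_j')})$.
\begin{itemize}
\item \emph{Row $i$} is the coupling $\sigma_{t+\kappa(z_i),z'}$ of $X_{i0},\dots,X_{ik}$. We write $\Lambda_i(g_0,\dots,g_k)$ for the integral of $g_0\otimes\dots\otimes g_k$ against it, and $M_i^j$ for its conditional expectation onto $X_{ij}$.
\item \emph{Column $j$} is the coupling $\sigma_{t+\kappa(z_j'),z}$ of $X_{0j},\dots,X_{kj}$. We write $\Gamma_j$ for its multilinear form, $L_j^i$ for its conditional expectation onto $X_{ij}$, and $N_j,C_j$ for its operators $N,C$.
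\end{itemize}
For a set $I$ of rows, $\Lambda_I=\bigotimes_{i\in I}\Lambda_i$ is a bounded $(k+1)$-linear form. When $z'=z$, we have $X_{ij}=X_{ji}$, and column $j$ is the same coupling as row $j$.

\begin{proposition}\label{identities}
For a set of $(t,z)$ of positive measure, the following hold with $z'=z$, for all $1$-bounded functions $g_{ij}$ on $X_{ij}$.
\begin{itemize}
\item[\textup{(I)}] For all $a,b$,
\[
L_b^a\Big(\bigotimes_{i\ne a}M_i^b\bigotimes_{j\ne b}g_{ij}\Big)=M_a^b\Big(\bigotimes_{j\ne b}L_j^a\bigotimes_{i\ne a}g_{ij}\Big).
\]
\item[\textup{(II)}] Put $U_j=\bigotimes_{i\ge2}g_{ij}$. The number $\Lambda_{\{2,\dots,k\}}(U_0,\dots,C_jU_j,\dots,U_k)$ does not depend on $j$. It differs from $\Lambda_{\{0,1\}}(N_0U_0,\dots,N_kU_k)$ by at most $\sum_l\langle(C_l-N_l^*N_l)U_l,U_l\rangle^{1/2}$.
\item[\textup{(III)}] $C_0=N_0^*N_0$ on the range of $\bigotimes_{i\ge2}M_i^0$.
\item[\textup{(IV)}] The range of $L_0^0\circ\bigotimes_{i\ge1}M_i^0$ contains a nonconstant function.
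\end{itemize}
\end{proposition}
\begin{proof}
By approximation it suffices to consider $g_{ij}$ from a fixed countable set of continuous functions on $X$, which we also view as functions on $G$. Write $g_{i*}=\bigotimes_{j\ge1}g_{ij}$.

\emph{Step 1: independent $z,z'$.} We first prove (I), (II) and the following statement for almost every $(t,z,z')$: if $B\in\cB$ is skew, then
\begin{equation}\label{cross}
\big\langle R^B_{t,z}(g_{10}\otimes M_2^0g_{2*}\otimes\dots\otimes M_k^0g_{k*}),\ R^B_{t,z'}g_{0*}\big\rangle=0 .
\end{equation}
All the quantities involved are measurable for the product $\sigma$-algebra. So identities may be tested against products of a function of $x$, a function $\theta(z)$ and a function $\theta'(z')$.

Test the left side of (I) against $g_{ab}\theta\theta'$. By (b) and Lemma \ref{box}, each $M_{z'}^b$ may be replaced by the product that defines it. We get
\begin{equation}\label{tested}
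\E_{x,z,z'}\theta(z)\theta'(z')\,g_{ab}(x+z_a+z_b')\prod_{i\ne a,\,j\ne b}g_{ij}(x+z_i+z_j').
\end{equation}
By symmetry the right side gives the same number. This proves (I).

Test \eqref{cross} against $\xi\theta\theta'$ with $\xi\in\Xi$. The conditional expectation in the first $R^B$ can be dropped, since the second is $\cA$-measurable. By (b) and Lemma \ref{box} with $a=1$, the remaining conditional expectations can be dropped too. What is left is an average of the form in Lemma \ref{skew}, so it vanishes.

For (II), let $[F_0,\dots,F_k]$ denote the conditional expectation of $\prod_jF_j(x+z_j',z)$ on the product $\sigma$-algebra of $\kappa(x),z,z'$. Let $I$ be a proper set of rows, and suppose $F_l=\prod_{i\in I}g_{il}(x+z_i)$ for all $l\ne j$. Applying (b) and Lemma \ref{box} to the rows in $I$ gives
\begin{equation}\label{bracket}
[F_0,\dots,F_k]=\Lambda_I(F_0,\dots,\tilde F_j,\dots,F_k),
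\end{equation}
where $\tilde F_j$ is the conditional expectation of $F_j$ given $z$ and $(\pi(x+z_i))_{i\in I}$. By linearity and bounded approximation, the $F_l$ with $l\ne j$ may be any bounded functions of these variables.

View $U_j$ as the function $\prod_{i\ge2}g_{ij}(x+z_i)$, and put $U_j^+=\E(U_j|\cY^+)$ and $U_j^-=\E(U_j|\cY)$. By \eqref{bracket}, (c) and Lemma \ref{struct},
\[
\Lambda_{\{2,\dots,k\}}(U_0,\dots,C_jU_j,\dots,U_k)=[U_0,\dots,U_j^+,\dots,U_k]=[U_0^+,\dots,U_k^+].
\]
By \eqref{bracket} again, $\Lambda_{\{0,1\}}(N_0U_0,\dots,N_kU_k)=[U_0^-,\dots,U_k^-]$. Telescoping and Cauchy--Schwarz now give (II).

\emph{Step 2: the diagonal.} Embed the spaces $L^2(\mu_t)$ in $\ell^2$ using real orthonormal bases that depend measurably on $t$. Let $d(z)$ consist of the points $\kappa(z_j)$ and the countably many operator-valued functions $t\mapsto M^j_{t,z},R^B_{t,z},N_{t,z},C_{t,z}$. We give these functions the topology of convergence in measure for the strong operator topology. Then $d$ is a measurable map to a separable metric space.

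Translation on $K$ is jointly continuous for convergence in measure. Composition and tensor product of contractions are strongly continuous. Hence the statement that (I), (II) and \eqref{cross} hold for almost every $t$ is a closed condition on $(d(z),d(z'))$. It holds almost everywhere, so it holds whenever $d(z)$ and $d(z')$ lie in the support of the law of $d$. In particular, for almost every $z$ it holds with $z'=z$.

\emph{Step 3: \textup{(III)} and \textup{(IV)}.} When $z'=z$, we can choose $g_{0*}$ so that the two vectors in \eqref{cross} coincide. So they vanish. This says that $U=\prod_{i\ge2}(M_z^0g_{i*})(x+z_i)$ is orthogonal to $e_p(B(x,z_1))L^2(\cY)$ for every skew $B\in\cB$. Taking $g_{ij}=1$ for $i\ge2$ shows that $L^2(\cY)$ is orthogonal to these spaces as well. By (d), they span $L^2(\cY^+)$ together with $L^2(\cY)$. Hence $\E(U|\cY^+)=\E(U|\cY)$, which is (III).

Finally, let $z^*\in S_2$ be such that $d(z^*)$ lies in the support of the law of $d$ on $S_2$. Apply Proposition \ref{square} to the sets $S^{(l)}$ of $z\in S_2$ with $d(z)$ within $1/l$ of $d(z^*)$. By \eqref{tested} and continuity, \eqref{moment} converges to
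\[
\int_K\int W\cdot L_0^0\Big(\bigotimes_{i\ge1}M_i^0g_{i*}\Big)\,d\mu_t\,dt
\]
evaluated at $z=z'=z^*$. This number is therefore nonzero for some $g_{ij}$ and some uniform $W$. Since $\int W\,d\mu_t=0$ almost everywhere, (IV) holds for a set of $t$ of positive measure.
\end{proof}

\section{Diagonalizing the Square}\label{diag}
Fix $(t,z)$ as in Proposition \ref{identities}, with $z'=z$. This section proves the following.

\begin{proposition}\label{unimodular}
There are unimodular functions $u_{ij}=u_{ji}$ of mean zero on $X_{ij}$ with $|\Lambda_i(u_{i0},\dots,u_{ik})|=1$ for every $i$.
\end{proposition}

Let $H_{ij}$ be the space of mean-zero functions in $L^2(X_{ij})$. Since any $k$ coordinates of a row or column are independent, $M$, $L$ and $N$ respect these spaces, and we restrict to them. The \emph{active space} $A_{ij}\subseteq H_{ij}$ is the closure of the range of $M_i^j$. Its orthogonal complement consists of the vectors on which $\Lambda_i$ vanishes in slot $j$. The active spaces of $\Lambda_I$ are the $\bigotimes_{i\in I}A_{ij}$.

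A tuple of bounded operators $(D_0,\dots,D_k)$ is \emph{central} for a form $\Lambda$ if $\Lambda(g_0,\dots,D_jg_j,\dots,g_k)$ is independent of $j$. A self-adjoint central tuple preserves the active spaces. Central tuples acting on the active spaces commute. Indeed, since $k\ge2$,
\[
\Lambda(D_0D_0'g_0,g_1,g_2,\dots)=\Lambda(g_0,D_1g_1,D_2'g_2,\dots)=\Lambda(D_0'D_0g_0,g_1,g_2,\dots),
\]
and likewise in the other slots.

A \emph{block} of row $i$ is a minimal nonzero central tuple of finite-rank orthogonal projections onto subspaces of the $A_{ij}$. We identify it with its tuple of ranges. All these ranges are nonzero, and $\Lambda_i$ is nonzero on their product. Distinct blocks are orthogonal, and the complex conjugate of a block is a block.

\begin{lemma}\label{scalar}
Let $P$ be a central tuple of orthogonal projections for $\Lambda_a$. Put $D_j=(L_j^a)^*P_jL_j^a$ and $I=\{i:i\ne a\}$. Then for every $j$,
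\begin{equation}\label{hom}
\Lambda_I(V_0,\dots,D_jV_j,\dots,V_k)=\Lambda_a(P_0L_0^aV_0,\dots,P_kL_k^aV_k).
\end{equation}
On each tensor product of blocks of the rows in $I$, the operator $D_j$ is a scalar independent of $j$. It vanishes on the orthogonal complement of all these products in $\bigotimes_{i\in I}A_{ij}$.
\end{lemma}
\begin{proof}
Integrating (I), with $b=j$, against $P_jL_j^aV_j$ gives \eqref{hom}. So $D$ is self-adjoint and central, and we may restrict it to the active spaces.

Fix $i\in I$ and put $\Lambda'=\Lambda_{I\setminus\{i\}}$. Given active vectors $V_0',\dots,V_k'$ for $\Lambda'$, let $\phi_j$ be the functional $\Lambda'(V_0',\dots,\cdot,\dots,V_k')$ in slot $j$. Define the \emph{slice}
\[
E_jg=(\mathrm{id}\otimes\phi_j)D_j(g\otimes V_j'),\qquad g\in A_{ij}.
\]
Slices are central for $\Lambda_i$, so they commute. The functional $\phi_j$ does not involve $V_j'$, and such functionals span a dense subspace of the dual of the active space. Hence the operators $E_j$ determine $D_j$. For the same reason $E_j^*$ is a limit of linear combinations of $j$th components of slices, so $E_j$ is normal.

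Each $E_j$ is also compact. Indeed, $g\mapsto L_j^a(g\otimes V_j')$ has a square-integrable kernel, namely the conditional expectation of $V_j'$ onto the independent coordinates $a$ and $i$.

The projections onto the eigenspaces of the $E_j$ for a given nonzero eigenvalue are norm limits of a common sequence of polynomials in the $E_j$. So they form a central tuple of finite rank, which is a sum of blocks. Thus every slice is scalar on each block of row $i$ and vanishes on the orthogonal complement of all the blocks. This holds for every $i\in I$, so $D_j$ has the stated form. The scalar is independent of $j$ because $D$ is central and $\Lambda_I$ is nonzero on a product of blocks.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unimodular}]
\emph{One-dimensional blocks.} By (IV), $L_0^0$ is nonzero on $\bigotimes_{i\ge1}A_{i0}$, and by (I) it maps this space into $A_{00}$. So $\Gamma_0$ is nonzero on $\prod_iA_{i0}$. By Lemma \ref{scalar} with $P$ the identity, this form vanishes when any of its arguments is orthogonal to all blocks. We can therefore choose a block $(B_{ij})_j$ in each row $i$ so that $\Gamma_0$ is nonzero on $\prod_iB_{i0}$.

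For each $a$, apply Lemma \ref{scalar} with $P$ the conjugate of the chosen block of row $a$. The scalar $c_a$ on the chosen product is positive, as one sees at $j=0$. So $P_jL_j^a$ embeds $\bigotimes_{i\ne a}B_{ij}$ in $\overline{B_{aj}}$, and
\[
\prod_{i\ne a}\dim B_{ij}\le\dim B_{aj}\qquad\text{for all }a,j .
\]
Since $k\ge2$, every $B_{ij}$ is spanned by a unit vector $u_{ij}$. Moreover $c_a=|\Gamma_j(u_{0j},\dots,u_{kj})|^2$ for all $a$ and $j$. Call this common value $\lambda^2$, with $\lambda>0$.

Put $\lambda_i=|\Lambda_i(u_{i0},\dots,u_{ik})|$. Equation \eqref{hom} gives $\lambda^2\prod_{i\ne a}\lambda_i=\lambda^{k+1}\lambda_a$ for every $a$. Multiplying by $\lambda_a$ shows that the $\lambda_a$ are all equal, and hence equal to $\lambda$.

\emph{Symmetry.} Because the blocks are one-dimensional,
\begin{equation}\label{rankone}
\Lambda_i(g_0,\dots,g_k)=\Lambda_i(u_{i0},\dots,u_{ik})\prod_j\langle g_j,u_{ij}\rangle\quad\text{whenever }g_l=u_{il}\text{ for some }l .
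\end{equation}
Now $\Gamma_j=\Lambda_j$, and row $j$ and column $j$ share the vector $u_{jj}$. So
\[
\lambda=|\Lambda_j(u_{0j},\dots,u_{kj})|=\lambda\prod_i|\langle u_{ij},u_{ji}\rangle| .
\]
After changing phases we have $u_{ij}=u_{ji}$.

These functions are bounded. Indeed, by \eqref{rankone}, $\bar u_{i0}$ is a multiple of $M_i^0(u_{i1}\otimes g_2\otimes\dots\otimes g_k)$ for suitable bounded $g_j$. This is bounded by $\|u_{i1}\|_{L^1}\prod\|g_j\|_\infty$, since coordinates $0$ and $1$ are independent. The other $u_{ij}$ are treated in the same way. So we may apply (II) to small multiples of the $u_{ij}$.

\emph{The value of $\lambda$.} Put $U_j=\bigotimes_{i\ge2}u_{ij}$. By \eqref{rankone}, $N_jU_j$ is $\bar u_{0j}\otimes\bar u_{1j}$ times a scalar of modulus $\lambda$. Also
\[
\Lambda_{\{2,\dots,k\}}(U_0,\dots,C_jU_j,\dots,U_k)=\langle C_jU_j,U_j\rangle\,\Lambda_{\{2,\dots,k\}}(U_0,\dots,U_k).
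\]
By (II), $\langle C_jU_j,U_j\rangle$ is independent of $j$. By (III), it equals $\|N_0U_0\|^2=\lambda^2$. So the error term in (II) is zero. Taking absolute values in (II) gives
\[
\lambda^2\cdot\lambda^{k-1}=\lambda^{k+1}\cdot\lambda^2,
\]
and hence $\lambda=1$.

We now have equality in Cauchy--Schwarz, so $|u_{ij}|=\prod_{l\ne j}|u_{il}|$ almost surely in row $i$. By independence, the numbers $m_j=\|u_{ij}\|_{L^1}\in(0,1]$ satisfy $m_j=\prod_{l\ne j}m_l$ for every $j$. They are therefore all $1$, and the $u_{ij}$ are unimodular.
\end{proof}

\section{Rigidity of Approximate Identities}\label{end}
The next statement concerns finite groups.

\begin{proposition}\label{rigid}
There is $\epsilon=\epsilon(p,k)\in(0,1/4)$ with the following property. Let $z$ be a random element of $(\F_p^n)^k$ with bias at most $\epsilon$, and put $z_0=0$. Let $g_{ij}=g_{ji}$ be unimodular functions on $\F_p^n$ with
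\[
\E_z\sum_i\Big(1-\Big|\E_x\prod_jg_{ij}(x+z_j)\Big|\Big)\le\epsilon .
\]
Then $|\langle g_{00},\xi\rangle|\ge1/2$ for some character $\xi$.
\end{proposition}
\begin{proof}
Write $\prod_jg_{ij}(x+z_j)=\theta_i(z)(1+\phi_i(x,z))$, where $\theta_i(z)$ is the phase of the mean over $x$. Then $\E_x\phi_i(x,z)=-\frac12\|\phi_i(\cdot,z)\|^2$. Put $\delta(z)^2=\sum_i\|\phi_i(\cdot,z)\|^2$ and $\delta^2=\E\delta(z)^2\le2\epsilon$.

\emph{One correction.} Suppose the bias is at most $\eta^2$ and $\delta(z)\le\eta$ for all $z$, where $\eta$ is small. Write $\approx$ for equality up to $O_k(\eta\delta)$ in $L^2$ of all the variables. If $|a|,|b|\le2$ and $i\ne j$, Parseval's identity gives
\begin{align}
\E_{x,z}|a(x+z_i)b(x+z_j)|^2&\le\|a\|^2\|b\|^2+4\eta^2\|a\|\|b\|,\label{mix1}\\
\|\E_zT^{z_j-z_i}a\|&\le|\E a|+\eta^2\|a\| .\label{mix2}
\end{align}
Put $\Theta=\prod_i\theta_i$. Evaluating $\prod_{i,j}g_{ij}(x+z_i+z_j')$ by rows and by columns gives
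\[
\Theta(z')\prod_i\big(1+\phi_i(x+z_i,z')\big)=\Theta(z)\prod_j\big(1+\phi_j(x+z_j',z)\big).
\]
By \eqref{mix1}, the terms with two or more factors $\phi$ are $\approx0$. Averaging over $x$ gives $\Theta(z')\approx\Theta(z)$, and therefore
\[
\sum_i\phi_i(x+z_i,z')\approx\sum_j\phi_j(x+z_j',z).
\]
Put $v_{ij}(x)=\E_z\phi_j(x-z_i,z)$, so that $\|v_{ij}\|\le\delta$ and $|\E v_{ij}|\le\delta^2$. Replace $x$ by $x-z_i$, average over $z$ and use \eqref{mix2}. This gives
\[
\phi_i(x,z')\approx\sum_jv_{ij}(x+z_j').
\]
Replacing $x$ by $x-z_j'$ and averaging over $z'$ gives $v_{ji}\approx v_{ij}$. Redefine $v_{ij}=v_{ji}$ for $i>j$. By \eqref{mix1},
\[
1+\phi_i(x,z)\approx\prod_j\big(1+v_{ij}(x+z_j)\big).
\]
Let $g_{ij}'$ be $g_{ij}$ divided by the phase of $1+v_{ij}$, with any unimodular number serving as the phase of $0$. Replacing a complex number by its phase at most doubles its distance to a given unimodular number. Hence $\|g'_{ij}-g_{ij}\|\le2\delta$ and $\prod_jg_{ij}'(x+z_j)\approx\theta_i(z)$. Fix $\eta<p^{-k}$ so small that the new value of $\delta$ is at most $\delta/4$.

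\emph{Iteration.} Repeat this correction, each time first conditioning on $\delta(z)\le\eta$. The conditioning does not increase $\delta$ and discards probability at most $\delta^2/\eta^2$. The total discarded is $O(\epsilon/\eta^2)$, so for small $\epsilon$ the bias stays at most $\eta^2$. The functions converge, and their limits are within $O(\sqrt\epsilon)$ of the original ones.

Write the limit of $g_{0j}$ as $e^{2\pi iu_j}$. For every $z$ that was never discarded,
\begin{equation}\label{exact}
\sum_ju_j(x+z_j)\in\mathbb R/\mathbb Z\quad\text{is independent of }x .
\end{equation}
These $z$ carry a distribution of bias less than $p^{-k}$. It suffices to show that $u_0$ is affine.

\emph{Exact solutions.} The solutions of \eqref{exact}, modulo tuples of constants, form a compact abelian Lie group $\mathcal M$. Suppose it has an element of prime order $\ell\ne p$. After subtracting constants, we may regard the $u_j$ as taking values in $\F_\ell$. Take Fourier transforms over $\overline{\F}_\ell$, using a primitive $p$th root of unity $\zeta$. For every nonzero linear form $\chi$ we get $\sum_j\hat u_j(\chi)\zeta^{\chi(z_j)}=0$. By the bias bound, $(\chi(z_1),\dots,\chi(z_k))$ takes every value in $\F_p^k$. So all the $\hat u_j(\chi)$ vanish and the $u_j$ are constant, a contradiction. Therefore $\mathcal M$ is a finite $p$-group.

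A $p$-group acts nilpotently on a finite abelian $p$-group. Hence all sufficiently high differences of a solution vanish, so each solution has a finite degree. If some solution is not affine, repeated differencing produces one whose largest degree is exactly two. Its second differences $B_j(s,s')$ are bilinear and not all zero.

Differencing \eqref{exact} once, in direction $s$, shows that $\sum_{j\ge1}B_j(z_j,s)$ is independent of $z$. By the bias bound, $B_j=0$ for $j\ge1$. Differencing twice gives $\sum_jB_j=0$, so $B_0=0$ too. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails, and return to the circuit of Lemma \ref{circuit}. Take $\epsilon$ from Proposition \ref{rigid}. For unimodular $g_{ij}=g_{ji}$ and a subgroup $G'$ of finite index, put
\[
\mathcal E(x_0,G',z)=\sum_i\Big(1-\Big|\E_{x\in x_0+G'}\prod_jg_{ij}(x+z_i+z_j)\Big|\Big)+\E_{x\in x_0+G'}|\E(g_{00}|\cZ)(x)| .
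\]
Approximate the functions in Proposition \ref{unimodular} by members of a countable family of unimodular functions on $X$. One choice $(g_{ij})$ serves for a set of $(t,z)$ of positive measure. Now apply martingale convergence along the common kernels of finite subsets of $\Xi$. We obtain $x_0$, $G'$ and a set $S'$ of positive measure on which $\mathcal E(x_0,G',z)<\epsilon/2$. We may assume that $(z_1,\dots,z_k)$ lies in a single coset of $G'^k$ on $S'$.

Suppose that the conditional law on $S'$, translated into $G'^k$, has bias greater than $\epsilon$. Then for some subgroup $G''\le G'$ of finite index, a coset of $G''^k$ receives at least $1+\epsilon/2$ times its uniform share. The circuit is unbiased, so it gives equal mass to all cosets of $G''^k$. Passing to this coset therefore multiplies the relative density of $S'$ by at least $1+\epsilon/2$. After finitely many steps we reach a subgroup $G''$ and a set $S''\subseteq S'$ on which $z_j=a_j+z_j^\circ$. Here the $a_j$ are fixed, $a_0=0$, and $z^\circ\in G''^k$ has bias at most $\epsilon$.

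By the triangle inequality, $\E_{x_1\in x_0+G'}\mathcal E(x_1,G'',z)\le\mathcal E(x_0,G',z)$. So for some $x_1$ we have $\E_{z\in S''}\mathcal E(x_1,G'',z)<\epsilon$. By transfer, Proposition \ref{rigid} applies to the functions $g_{ij}(x_1+a_i+a_j+\cdot)$ on $G''$. It shows that $g_{00}$ has correlation at least $1/2$ with a character on $x_1+G''$. But this correlation is at most $\E_{x\in x_1+G''}|\E(g_{00}|\cZ)(x)|<\epsilon$, a contradiction.
\end{proof}

\appendix
\section{An Inverse Theorem in Three Directions}
When $F$ depends only on $(x,z_1)$, Theorem \ref{inverse} is the inverse theorem for the box norm along three dependent directions. This norm is discussed in \cite{Mi}, and its inverse theory is the subject of the recent preprints \cite{X1,X2}. We claim no priority for that case. We give a proof that allows the extra parameter.

\begin{proof}[Proof of Theorem \ref{inverse}]
Assume $|F|\le1$. The largest correlation $\iota$ of $F$ with a $1$-bounded structured function is infinitesimal. Suppose that $\E_{\mathbf z}|\E_x\Pi_2F|^2>0$.

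\emph{A subgroup.} Define an internal measure of mass at most $1$ on $\widehat G$ by
\[
\rho(\xi)=\sum_{m\ge1}2^{-m}\,\E_{\mathbf z}|\langle\Pi_mF(\cdot,\mathbf z),\xi\rangle|^2,
\]
averaging over closed walks. Choose an infinite $l$ with $p^l\iota$ infinitesimal. Adjoining heavy cosets greedily, we find $H\le G$ of index at most $p^l$ such that every coset of $H^\perp$ other than $H^\perp$ has mass at most $1/l$. Fourier expansion and Cauchy--Schwarz bound the variance over $t\in H$ of
\begin{equation}\label{trace}
\E_{x,\mathbf z}\Theta(x,\mathbf z)\Pi_mF(x+t,\mathbf z)
\end{equation}
by $2^m\|\Theta\|^2/l$. So for finite $m$ and any function $\Theta$, this is almost everywhere constant on $H$.

\emph{An algebra.} For a function $\theta$ on $G\times S$ and $t\in H$, define an operator on $L^2(G)$ by
\[
X_t^\theta f(x)=\E_z\theta(x,z)F(x+t,z)f(x+z_1).
\]
It has a bounded kernel because $z_1$ is uniformly distributed. Let $\mathfrak A$ be the $*$-algebra spanned by the families $X_t^{\theta_1}(X_t^{\theta_2})^*\cdots X_t^{\theta_{2m-1}}(X_t^{\theta_{2m}})^*$, $m\ge1$. Such a family has a kernel of the form
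\begin{equation}\label{kernel}
Y_t(x,u)=\E\big(\Theta(x,\mathbf z)\Pi_mF(x+t,\mathbf z)\,\big|\,x_m=u\big),
\end{equation}
and for $m\ge2$ its trace is \eqref{trace}. Hence the singular values of each $Y\in\mathfrak A$ are almost everywhere independent of $t$. The same is true in the completion $\overline{\mathfrak A}$ for the operator norm. This algebra is closed under multiplication by functions on $G$. For $s\in H$ it has the automorphism
\[
(\alpha_sY)_t=T^{-s}Y_{t+s}T^s,
\]
which merely translates the weights $\theta_i$.

Let $X=X^{\bar F}$ and $Y^0=XX^*$. Then
\[
\E_{t\in H}\operatorname{tr}(Y^0_t)^2=\E_{\mathbf z}\E_x|\E_{t\in H}\Pi_2F(x+t,\mathbf z)|^2>0 .
\]
Choose a nonzero projection $e\in\overline{\mathfrak A}$ of least rank $r$ below the top spectral projection of $Y^0$. By minimality, $e\overline{\mathfrak A}e=\mathbb Ce$. Since $e$ is a multiple of $Y^0eY^0$, its kernel is a uniform limit of kernels from $\mathfrak A$. By countable saturation there are functions $A_t^1,\dots,A_t^r$, internal in $t$, that form an orthonormal basis for the range of $e_t$ for almost every $t$.

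\emph{Many translates of $e$ are equivalent to $e$.} Fix $(x,u)$. For a kernel \eqref{kernel}, the vectors $t\mapsto(\alpha_sY)_t(x,u)$ in $L^2(H)$ are images of bounded vectors under one operator of Hilbert--Schmidt norm at most $1$. So for any $\epsilon>0$ they lie within $\epsilon$ of a space of dimension $O_{Y,\epsilon}(1)$ that does not depend on $s$. By approximation, the same holds for $e$ in mean square over $s,x,u$.

It follows that the inner products of these vectors for $e$ have positive mean square. By translation invariance, $\E_s\|\gamma_s\|^2>0$, where
\[
\gamma_s(x,u)=\E_t(\alpha_se)_t(x,u)\overline{e_t(x,u)}=\E_t\sum_{a,b}\phi_{s,t}^{ab}(x)\overline{\phi_{s,t}^{ab}(u)},\qquad\phi_{s,t}^{ab}=T^{-s}A_{t+s}^a\cdot\overline{A_t^b}.
\]
The numbers $\langle\phi,\phi_{s,t}^{ab}\rangle$ are the matrix entries of $((\alpha_se)\phi e)_t$. Expanding $\|\gamma_s\|^2$, we find an internal set $D\subseteq H$ of positive measure and uniformly bounded functions $\phi_s$, internal in $s\in D$, such that $(\alpha_se)\phi_se$ has norm bounded below. Normalized, it is a partial isometry $v_s$ from $e$ to $\alpha_se$.

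\emph{A cocycle.} Since $D$ has positive measure, it generates an internal subgroup $H_1$ of finite index in $H$, and each element of $H_1$ is a sum of boundedly many elements of $D$. Composing translates of the $v_s$, we obtain partial isometries $v_s\in\overline{\mathfrak A}$ from $e$ to $\alpha_se$ for all $s\in H_1$. Let $V_s(t)$ be the unitary matrix of $(v_s)_t$ in the bases $A_t$ and $T^{-s}A_{t+s}$. We may take it internal in $(s,t)$. Since $e\overline{\mathfrak A}e=\mathbb Ce$, for every $s,s'\in H_1$ we have
\[
V_{s'}(t+s)V_s(t)=c(s',s)V_{s+s'}(t)\quad\text{for almost every }t .
\]
Here $c$ is an internal unimodular function that satisfies the cocycle identity up to infinitesimals. The logarithm of its defect is a real $3$-cocycle, and hence the coboundary of its own average in one variable, up to sign. So an infinitesimal change makes $c$ an exact cocycle.

Every circle-valued $2$-cocycle on a finite abelian group is cohomologous to a bicharacter. After rescaling the $v_s$, we thus have $c=e_p(B)$ for a bilinear form $B$, which we extend to $G$. Then $V_s'(t)=V_s(t)e_p(-B(s,t))$ satisfies $V'_{s'}(t+s)V_s'(t)=V'_{s+s'}(t)$. Fix a typical $t_0$, and change the basis $A_t$ by the matrix $V'_{t-t_0}(t_0)$ for $t\in t_0+H_1$. This turns $V'$ into the identity. The new first basis vector, which we call $A_t$, satisfies
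\begin{equation}\label{gauge}
\langle\phi_sA_t,T^{-s}A_{t+s}\rangle=\nu_s\,e_p(B(s,t)),\qquad\nu_s\ne0,
\end{equation}
for almost all $s\in D$ and $t\in t_0+H_1$.

\emph{Conclusion.} Put $b(x,y)=A_{y-x}(x)e_p(-B(x,y))$ for $y\in x+t_0+H_1$. Averaging \eqref{gauge} against $e_p(-B(s,t))$ shows that
\[
\E_x\E_{x'\in x+H_1}\big|\E_{y\in x+t_0+H_1}b(x,y)\overline{b(x',y)}\big|>0 .
\]
Fix the best $x'$ in each coset of $H_1$. We obtain functions $\phi,a$ such that $f_t=\phi\cdot T^ta\cdot e_p(B(\cdot,t))$ correlates with $A_t$ for a set of $t\in H$ of positive measure. Since $A_t$ lies in the range of $X_t$, we have $X_t^*f_t\ne0$ for these $t$. So for some $u\in G$,
\[
\E_{t\in H}\big|\E_z\,\theta(z)\,\overline{F(u+t-z_1,z)}\,a(u+t-z_1)\,e_p(B(u-z_1,t))\big|>0,
\]
where $\theta(z)=F(u-z_1,z)\phi(u-z_1)$.

Substitute $x=u+t-z_1$. Then $B(u-z_1,t)$ equals $B(u,x)-B(z_1,x)$ plus a function of $z$. The absolute value can be replaced by a $1$-bounded function of $x+z_1$ supported on $u+H$. Thus $F$ has correlation at least $c_0p^{-l}$ with a $1$-bounded structured function, for some real $c_0>0$. This contradicts the choice of $l$.
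\end{proof}

\end{document}
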